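\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cL}{\mathcal{L}}

\title{A short proof of persistence for SIS epidemics with isolation on power law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the contact process with isolation, an infected vertex infects each healthy neighbor at rate $\lambda$, recovers at rate $1$, and goes into temporary isolation at rate $\alpha$. Chatterjee, Sivakoff and Wascher showed that on a power law configuration model with $n$ vertices and exponent $\gamma>3$, the infection persists for time $\exp(n^{1-\eta})$ with high probability, for all $\lambda,\alpha,\eta>0$. We give a short, self-contained proof. The process dominates an independent oriented percolation, for which a sprinkling argument bounds the extinction probability on a graph in terms of that on disjoint subgraphs. Three applications of this one inequality give the theorem. The proof yields the longer time $\exp(n/(\log n)^C)$, works for all $\gamma>2$, and covers the SIRS model. We also give brief proofs of the same authors' phase transition for the contact process with vigilance.
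\end{abstract}

\section{Introduction}

The \textit{contact process} of Harris \cite{Harris} models an infection from which one can recover and which one can then catch again. On random graphs with power law degrees it persists for a very long time at every positive infection rate \cite{CD,MMVY}. The classical proofs rest on two facts. The process is \textit{attractive}, so that it may be restricted to a convenient subgraph, and a star holds the infection for a time exponential in its size.

Chatterjee, Sivakoff and Wascher \cite{CSW} added a third state, in which a vertex is cut off from its neighbors. In their \textit{isolation model} infected vertices enter this state on their own, and in their \textit{vigilance model} they are sent there by healthy neighbors. The isolation model, like the closely related SIRS model, is not known to be attractive, and a star now holds the infection only for polynomial time. The main theorem of \cite{CSW} is that the infection nevertheless persists for stretched exponential time on power law random graphs, whatever the rates.

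We give a simpler proof of that theorem. Like \cite{CSW}, we use trees of depth two as reservoirs of infection. The proofs in \cite{CSW} and, for SIRS, in \cite{HDM} then follow the epidemic through time, with separate arguments on a star, on a tree of depth two, and on the whole graph. We instead ask whether some open path crosses a given time window in an independent percolation model. Disjoint subgraphs give independent chances to cross a window, and crossings of overlapping windows are easily joined. The resulting inequality, Lemma~\ref{lem:glue}, handles all three scales. No stopping times, counts of infected vertices or random walk comparisons are needed.

\section{Main Results}

Let $G=(V,E)$ be a graph with $n$ vertices. We write $w\sim v$ if $w\neq v$ and some edge joins them. Each vertex is healthy (state $0$), infected (state $1$) or isolated (state $-1$). Given $\lambda,\alpha>0$, the \textbf{contact process with isolation} has the following transitions at each vertex $v$.
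\begin{enumerate}
\item $0\to1$ at rate $\lambda$ times the number of infected neighbors of $v$.
\item $1\to0$ at rate $1$.
\item $1\to-1$ at rate $\alpha$.
\item $-1\to0$ at rate $1$.
\end{enumerate}
The \textbf{SIRS model} omits transition 2. In the \textbf{contact process with vigilance}, the rate of transition 3 is instead $\alpha$ times the number of healthy neighbors of $v$. All processes start with every vertex infected, and $\tau$ is the first time at which no vertex is infected. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{Assumption}\label{as:power}
$G$ is a configuration model whose $n$ degrees are independent copies of a random variable $D\ge3$ with $\prob(D\ge k)\asymp k^{1-\gamma}$, where $\gamma>2$.
\end{Assumption}

Thus each vertex receives as many half-edges as its degree, and the half-edges are paired uniformly at random. If their number is odd, one more is added. Conditioning on an even total instead does not affect our results, since that event, when possible, has probability bounded away from $0$.

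\begin{Assumption}\label{as:iso}
For constants $0<\epsilon'<\epsilon<1/2$ and $\delta>0$, every $B\subseteq V$ with $\epsilon'n\le|B|\le\epsilon n$ satisfies $|\partial B|\ge\delta|B|$. Here $\partial B$ is the set of vertices outside $B$ that have a neighbor in $B$.
\end{Assumption}

The main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ satisfy Assumption~\ref{as:power} and let $\lambda,\alpha>0$. There is $C=C(\lambda,\alpha,\gamma)$ such that, for both the contact process with isolation and the SIRS model,
\[
\prob\big(\tau<e^{n/(\log n)^C}\big)\to0\qquad\text{as }n\to\infty.
\]
In particular, $\prob(\tau<e^{n^{1-\eta}})\to0$ for every $\eta>0$.
\end{theorem}

The last assertion, for $\gamma>3$, is the main theorem of \cite{CSW} together with its SIRS corollary. The remaining results of \cite{CSW} concern vigilance. They also have short proofs, which we give in Section~\ref{sec:vig}; that section is not needed for Theorem~\ref{thm:main}.

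\begin{theorem}\label{thm:sub}
If $\lambda\le\alpha$, the contact process with vigilance on any graph with $n$ vertices satisfies $\prob(\tau>t)\le ne^{-t}$ for all $t\geq 0$.
\end{theorem}

\begin{theorem}\label{thm:super}
Let $G$ satisfy Assumption~\ref{as:iso} and let $\alpha>0$. There are $\lambda_0=\lambda_0(\alpha,\epsilon,\delta)$ and $c>0$ such that, for $\lambda>\lambda_0$, the contact process with vigilance satisfies $\prob(\tau<e^{cn})\to0$ as $n\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:vig}
The conclusion of Theorem~\ref{thm:super} holds under Assumption~\ref{as:power}, with $\lambda_0$ and $c$ depending only on $\alpha$ and the law of $D$.
\end{corollary}

\section{Background and related results}

\textbf{The classical contact process.}
Chatterjee and Durrett \cite{CD} proved survival for time $\exp(n^{1-\eta})$ on power law random graphs, and Mountford, Mourrat, Valesin and Yao \cite{MMVY} improved this to exponential time. Schapira and Valesin \cite{SV} bounded the extinction time on a tree from below by a product over disjoint subtrees, up to polynomial factors. Our Lemma~\ref{lem:glue} is a relative of their bound. Its proof uses sprinkling, a standard device in percolation theory \cite{Grimmett}.

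\textbf{Models with additional vertex states.}
The SIRS model survives only polynomially long on a star \cite{FGKKP}. The remedy, a \textit{star of stars}, is due to \cite{CSW}, and so is the plan of linking many such trees by short paths, which adapts \cite{CD}. The proof in \cite{CSW} passes to Remenik's attractive process \cite{Remenik}, analyzes the phases of the hubs and the center, and ends with a random walk comparison. He, Dhara and Mukherjee \cite{HDM} independently used the same trees to obtain time $\exp(n^{1-\eta})$ for SIRS with $\gamma>2$, through a local analysis of stars followed by two supermartingale arguments.

For SIRS with $2<\gamma<3$, Lam and Nguyen \cite{LN} obtained the optimal order $e^{\Theta(n)}$ at all rates, which is stronger than Theorem~\ref{thm:main} in that range. They use an expander of directly adjacent high degree vertices, and their result for all rates does not cover $\gamma>3$. G\"obel, Klodt and Krejca \cite{GKK} treat SIRS on stars whose centers form a connected set. Heeszel and Wascher \cite{HW} study isolation on $\mathbb Z^d$ by a block construction.

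\section{Graphical construction}

We build the isolation model from independent Poisson processes of four kinds.
\begin{enumerate}
\item For each ordered pair $u\sim v$, \textbf{arrows} from $u$ to $v$ at rate $\lambda$. An arrow infects $v$ if $u$ is infected and $v$ is healthy.
\item At each vertex, \textbf{recovery dots} at rate $1$, which change state $1$ to $0$.
\item At each vertex, \textbf{isolation crosses} at rate $\alpha$, which change state $1$ to $-1$.
\item At each vertex, \textbf{release marks} at rate $1$, which change state $-1$ to $0$.
\end{enumerate}
In all other situations a mark does nothing. Ignoring the dots gives the usual construction of the SIRS model, as in \cite{HDM,LN}. In \cite{CSW}, one mark serves for both recovery and release. We separate the two so that a release mark never harms the infection.

\section{Isolation model}

\subsection{Overview}

We first replace the epidemic by oriented percolation (Lemma~\ref{lem:compare}) and prove the gluing inequality (Lemma~\ref{lem:glue}). We apply it to a star made of single vertices, to a star of stars made of stars, and to a graph of small diameter containing many stars of stars (Lemma~\ref{lem:three}). It then remains to check that the configuration model is such a graph (Lemmas~\ref{lem:diam} and~\ref{lem:trees}).

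\subsection{Comparison process}

Let $H$ be a finite graph. For each integer $k\ge0$ there is a \textbf{site} $(v,k)$ for every vertex $v$ of $H$, and a \textbf{bond} $(u,v,k)$ for every ordered pair $u\sim v$ in $H$. Each site and bond is open or closed.

For integers $s<t$, a \textbf{path over $[s,t]$} is a sequence of vertices $\pi(s),\dots,\pi(t)$ in which consecutive terms are equal or adjacent. A step from $u=\pi(k)$ to $v=\pi(k+1)$ is open if the sites $(u,k)$ and $(v,k)$ are open and, when $u\ne v$, so is the bond $(u,v,k)$. The path is \textbf{open} if all its steps are. Note that a step involves at most three sites and bonds, all with the same time index.

In \textbf{$p$-percolation}, all sites and bonds are independently open with probability $p$. Define
\[
f_H(p,t)=\prob(\text{$p$-percolation on $H$ has no open path over }[0,t]).
\]
This is nonincreasing in $p$.

\begin{lemma}\label{lem:compare}
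Let $q=\min\{e^{-1-\alpha}(1-e^{-1/2}),\,1-e^{-\lambda/2}\}$. For the isolation and SIRS models on any finite graph $G$, and all integers $t\ge1$,
\[
\prob(\tau\le t)\le f_G(q,t).
\]
\end{lemma}

\begin{proof}
Declare $(v,k)$ open if $v$ has no dot or cross in $(k,k+1]$ and has a release mark in $(k,k+\frac12]$. Declare $(u,v,k)$ open if there is an arrow from $u$ to $v$ in $(k+\frac12,k+1]$. These events are independent, and each has probability at least $q$.

If $(v,k)$ is open, then $v$ cannot leave state $1$ during $(k,k+1]$, and it is not isolated at any time in $(k+\frac12,k+1]$. Consider an open step from $u$ to $v$ at time $k$, with $u$ infected at time $k$. Then $u$ stays infected through time $k+1$. If $v\ne u$, the arrow finds $v$ healthy or already infected, so $v$ is also infected at time $k+1$. By induction, an open path over $[0,t]$ ends at a vertex that is infected at time $t$.
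\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:glue}
Let $H$ have diameter at most $\Delta$ and contain $N$ vertex-disjoint copies of a graph $K$, where $\Delta$ is a positive integer. For $0<p\le1/2$ and all integers $r,t\ge1$,
\[
f_H(2p,t)\le t\Big[f_K(p,2\Delta r)^N+\exp(-rp^{3\Delta})\Big].
\]
\end{lemma}

\begin{proof}
Let $\omega$ and $\omega'$ be independent $p$-percolations on $H$. Their union is a percolation with parameter at most $2p$. Put $T=\Delta r$.

For $j=0,\dots,t-1$, look for an $\omega$-open path $\pi_j$ over $[jT,(j+2)T]$. The copies of $K$ provide independent chances, so for each $j$ there is no such path with probability at most $f_K(p,2T)^N$. Condition on an $\omega$ for which all these paths exist, and fix a choice of them.

For $1\le j\le t-1$, both $\pi_{j-1}$ and $\pi_j$ are defined on $[jT,(j+1)T]$. Cut this interval into $r$ pieces of the form $[s,s+\Delta]$. Over each piece, fix a path from $\pi_{j-1}(s)$ to $\pi_j(s+\Delta)$. One exists because the diameter is at most $\Delta$ and paths may stand still. These $r$ links are $\omega'$-open independently, each with probability at least $p^{3\Delta}$. So none of them is open with probability at most $\exp(-rp^{3\Delta})$.

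Suppose that there is an open link for every $j$. Follow $\pi_0$, cross to $\pi_1$ during $[T,2T]$, cross to $\pi_2$ during $[2T,3T]$, and so on. This is an open path in $\omega\cup\omega'$ over $[0,(t+1)T]\supseteq[0,t]$. A union bound over $j$ finishes the proof.
\end{proof}

\subsection{Comparison process on stars of stars}

\begin{definition}[\cite{CSW}]
A \textbf{star of stars of order $m$} is a tree consisting of a \textbf{center}, its $m$ children, called \textbf{hubs}, and $m$ \textbf{leaves} attached to each hub.
\end{definition}

\begin{lemma}\label{lem:three}
For each $q\in(0,1)$ there are integers $b\ge2$ and $d_0$ with the following property. Let $d\ge d_0$ be an integer, and let $G$ be a graph of diameter at most $d$ that contains $N$ disjoint stars of stars of order $m=d^b$, where $1\le N\le e^d$. Then
\[
f_G(q,t)\le2te^{-N}\qquad\text{for all integers }t\ge1.
\]
\end{lemma}

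\begin{proof}
Put $p=q/8$ and fix an integer $b\ge2+12p^{-6}\log(1/p)$. Throughout, $d$ is large in terms of $p$. Let $K_0$ be a single vertex, $K_1$ a star with $m$ leaves, and $K_2$ a star of stars of order $m$. We apply Lemma~\ref{lem:glue} three times.

\medskip\noindent\emph{The star.} $K_1$ has diameter $2$ and contains $m$ disjoint copies of $K_0$. Take $r=\lceil3p^{-6}\log d\,\rceil$. By the choice of $b$ we have $p^{4r}\ge p^4d^{2-b}$, so
\[
f_{K_0}(p,4r)^m=(1-p^{4r})^m\le\exp(-p^4d^2).
\]
Therefore, for all $t$,
\begin{equation}\label{eq:star}
f_{K_1}(2p,t)\le t\big[\exp(-p^4d^2)+d^{-3}\big]\le2td^{-3}.
\end{equation}

\medskip\noindent\emph{The star of stars.} $K_2$ has diameter $4$ and contains $m\ge d^2$ disjoint copies of $K_1$. Take $r=d^2$. By \eqref{eq:star}, $f_{K_1}(2p,8r)\le16/d\le e^{-1}$. Therefore, for all $t$,
\begin{equation}\label{eq:starstar}
f_{K_2}(4p,t)\le t\big[e^{-m}+\exp(-(2p)^{12}d^2)\big]\le2t\exp(-p^{12}d^2).
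\end{equation}

\medskip\noindent\emph{The whole graph.} $G$ has diameter at most $d$ and contains $N$ disjoint copies of $K_2$. Take $r=\lceil Np^{-3d}\rceil$. Since $N\le e^d$, we have $2dr\le e^{O(d)}$, and \eqref{eq:starstar} gives $f_{K_2}(4p,2dr)\le e^{-1}$. Therefore, for all $t$,
\[
f_G(8p,t)\le t\big[e^{-N}+\exp(-r(4p)^{3d})\big]\le2te^{-N}.\qedhere
\]
\end{proof}

\subsection{Main result for power law random graphs}

Let $\vol(U)$ be the number of half-edges at a vertex set $U$, and let $\ell=\vol(V)$. Under Assumption~\ref{as:power}, $\ell\ge3n$, and $\ell=O(n)$ with high probability because $\E D<\infty$.

The diameter bound below is well known, and \cite{CSW} quotes it from \cite[Theorem 7.19]{vdH}. For completeness we include a proof by the standard expansion count, which goes back to Bollob\'as \cite{Bollobas}; see also \cite{BKW}.

\begin{lemma}\label{lem:diam}
Under Assumption~\ref{as:power}, with high probability at least $\vol(U)/100$ edges leave each set $U$ with $\vol(U)\le\ell/2$, and $G$ is connected with diameter $O(\log n)$.
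\end{lemma}

\begin{proof}
Condition on the degrees and put $\theta=1/100$. A given set of $u$ half-edges is paired within itself with probability $\binom{\ell/2}{u/2}/\binom{\ell}{u}\le\binom{\ell}{u}^{-1/2}$ if $u$ is even, and with probability $0$ otherwise.

Let $\vol(U)=s\le\ell/2$. If fewer than $\theta s$ edges leave $U$, then some $u\ge(1-\theta)s$ of its half-edges are paired among themselves. There are at most $\sum_{j\le\theta s}\binom sj\le(e/\theta)^{\theta s}\le e^{0.06s}$ choices for these half-edges. Also $\binom\ell u\ge\binom\ell s^{1-\theta}$, because $\log\binom\ell u$ is concave in $u$ and vanishes at $0$.

A set of volume $s$ has $k\le s/3$ vertices, and $\binom nk^3\le\binom{3n}{3k}\le\binom\ell s$. So there are at most $s\binom\ell s^{1/3}$ such sets. Since $\binom\ell s\ge(\ell/s)^s$, the first assertion fails with probability at most
\[
\sum_{s=3}^{\ell/2}s\,e^{0.06s}\binom\ell s^{\frac13-\frac{1-\theta}2}
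\le\sum_{s=3}^{\ell/2}s\Big(e^{0.06}(s/\ell)^{0.16}\Big)^s .
\]
As $e^{0.06}2^{-0.16}<1$, this tends to $0$ as $\ell\to\infty$ by dominated convergence.

Given the first assertion, the volume of a ball grows by a factor of at least $1.01$ per unit of radius until it exceeds $\ell/2$. Any two balls of volume greater than $\ell/2$ intersect, so the diameter is $O(\log\ell)$.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $G$ satisfy Assumption~\ref{as:power} and put $g=\lceil\gamma\rceil$. Let $m=m(n)$ be an integer with $(\log n)^2\le m\le n^{o(1)}$. There is a constant $c\in(0,1)$ such that, with high probability, $G$ contains $N=\lfloor cn\,m^{-3(g+1)^2}\rfloor$ disjoint stars of stars of order $m$.
\end{lemma}

\begin{proof}
Put $h=m^3$ and $M=m^{3g+3}$, so that $N=\lfloor cnM^{-g-1}\rfloor$. By the law of large numbers and Chebyshev's inequality, we can choose $c$ so that with high probability $\ell\le n/c$ and, for each $k\in\{1,h,M\}$, at least $2cnk^{-g}$ vertices have degree at least $k$. Condition on such degrees.

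We reveal the pairing one edge at a time, each partner being uniform among the other unpaired half-edges. A vertex is \emph{used} once it has been chosen as a center or one of its half-edges has been paired. A \emph{$k$-search} from a used vertex $v$ pairs half-edges of $v$ until it reaches a previously unused vertex of degree at least $k$. It \emph{fails} if this has not happened after $mk^g$ pairings.

To build one tree, choose an unused vertex of degree at least $M$ as the center. Then repeat the following $m$ times: find a hub by an $h$-search from the center, and immediately find its leaves by $m$ successive $1$-searches from that hub. Build $N$ trees in turn, stopping if a search fails. Every vertex is unused until it joins its tree, so the trees are disjoint.

One tree takes at most $m(mh^g+m^2)\le M/2$ pairings, so its center never runs out of half-edges. Neither does a hub, which needs at most $1+2m^2\le h$. Each pairing creates at most one used vertex, so at most $N(1+M/2)\le cnM^{-g}$ vertices are ever used. Hence, at all times and for each $k\in\{1,h,M\}$, at least $cnk^{-g}$ vertices of degree at least $k$ are unused.

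It follows that a center is always available, and that each pairing in a $k$-search succeeds with conditional probability at least $cnk^{-g}/\ell\ge c^2k^{-g}$. A search therefore fails with probability at most $e^{-c^2m}$. There are at most $N(m+m^2)\le n$ searches, and $ne^{-c^2m}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q$ from Lemma~\ref{lem:compare} and $b$ from Lemma~\ref{lem:three}, and set $d=\lceil(\log n)^2\rceil$ and $m=d^b$. By Lemmas~\ref{lem:diam} and~\ref{lem:trees}, with high probability $G$ has diameter at most $d$ and contains $N$ disjoint stars of stars of order $m$, where
\[
2n/(\log n)^C\le N\le n\le e^d
\]
for a constant $C=C(b,\gamma)$ and all large $n$. For any such $G$, Lemmas~\ref{lem:compare} and~\ref{lem:three} with $t=\lceil e^{N/2}\rceil$ give
\[
\prob(\tau\le e^{N/2}\mid G)\le f_G(q,t)\le4e^{-N/2}\to0.\qedhere
\]
\end{proof}

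\section{Vigilance model}\label{sec:vig}

Let $i$ and $a$ be the numbers of infected and isolated vertices, and let $x$ be the number of adjacent pairs with one vertex infected and the other healthy. The pair $(i,a)$ changes by $(1,0)$, $(-1,1)$, $(-1,0)$ and $(0,-1)$ at rates $\lambda x$, $\alpha x$, $i$ and $a$, respectively. Write $\cL$ for the generator of the process.

\subsection{The subcritical regime}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We have $\cL i=(\lambda-\alpha)x-i\le-i$. Hence $\prob(\tau>t)\le\E\, i_t\le ne^{-t}$.
\end{proof}

\subsection{The supercritical regime}

The idea of controlling $a-\kappa i$ for a small constant $\kappa$ comes from \cite{CSW}. A single exponential test function replaces the renewal arguments used there.

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We may assume $\delta\le1$. Put $\kappa=\epsilon\delta/9\le1/18$, $z=\lfloor\epsilon n\rfloor$ and $\lambda_0=4(1+\alpha)/\kappa$, and let $n$ be large. Define
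\[
\Phi_1=e^{a-\kappa i-5\kappa n},\qquad\Phi_2=e^{z-i},\qquad\Phi=\Phi_1+\Phi_2.
\]
For $\lambda>\lambda_0$,
\begin{align*}
\cL\Phi_1/\Phi_1&=\lambda x(e^{-\kappa}-1)+\alpha x(e^{1+\kappa}-1)+i(e^\kappa-1)+a(e^{-1}-1)\le2\kappa n-a/2,\\
\cL\Phi_2/\Phi_2&=\lambda x(e^{-1}-1)+(\alpha x+i)(e-1)\le2n-2x/\kappa.
\end{align*}
If $a\ge4\kappa n$ then $\cL\Phi_1\le0$, and otherwise $\Phi_1\le e^{-\kappa n}$. In both cases $\cL\Phi_1\le ne^{-\kappa n}$.

Now consider a state with $\Phi<1$, so that $i>z$ and $a<6\kappa n$. If $i>z+\kappa n$, then $\cL\Phi_2\le2ne^{-\kappa n}$. Otherwise apply Assumption~\ref{as:iso} to a set $B$ of $z$ infected vertices. At most $\kappa n$ vertices of $\partial B$ are infected and at most $6\kappa n$ are isolated. Thus $x\ge\delta z-7\kappa n\ge\kappa n$, and $\cL\Phi_2\le0$.

We conclude that $\cL\Phi\le3ne^{-\kappa n}$ before the first time $\sigma$ at which $\Phi\ge1$. Initially $\Phi\le2e^{-\kappa n}$, and $\sigma\le\tau$ because $\Phi_2\ge1$ when $i=0$. By Dynkin's formula,
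\[
\prob(\tau\le t)\le\prob(\sigma\le t)\le\E\,\Phi(t\wedge\sigma)\le(2+3nt)e^{-\kappa n}.
\]
Take $t=e^{\kappa n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vig}]
Choose $L$ with $\E[D\mathbf 1_{D>L}]<1/400$. With high probability, the vertices of degree greater than $L$ have total volume at most $n/400$, and the conclusion of Lemma~\ref{lem:diam} holds. Let $n/4\le|B|\le n/3$. Both $B$ and its complement have volume at least $3n/4$, so at least $3n/400$ edges join them. At least $n/200$ of these end at vertices of $\partial B$ with degree at most $L$, so $|\partial B|\ge n/(200L)$. Assumption~\ref{as:iso} therefore holds with $\epsilon'=1/4$, $\epsilon=1/3$ and $\delta=1/(200L)$, and the bound in the preceding proof is uniform over such graphs.
\end{proof}

\end{document}
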